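\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\title{Rainbow bipartite subgraphs and\\ rainbow independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang and Patel showed that any proper colouring of a triangle-free graph of chromatic number $\chi$ admits a rainbow independent set of size $\lceil\chi/2\rceil$. We give a best possible strengthening: there is always a rainbow induced bipartite subgraph on $\chi$ vertices.

For each $r\ge3$ we also improve their lower bound on rainbow independent sets in $K_r$-free graphs. The gain is additive for $r=3$, and for $r\ge4$ it is a constant factor that grows linearly with $r$.

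They raised the possibility of gaining a further factor $\log\chi$ for $r\ge 4$. We refute this for $r=4$, by constructing properly coloured $K_4$-free graphs whose rainbow independent sets all have size $O(\sqrt{\chi\log\chi})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph with large chromatic number and small clique number must contain large sparse induced subgraphs. If the graph comes with a proper colouring, one may ask for such a subgraph to be {\em rainbow}, meaning that no colour is repeated on it. Much of the work in this direction~\cite{AGM26,BBCF19,ScSe17} goes back to Aravind's conjecture, which asks for a rainbow induced path on $\chi$ vertices in every properly coloured triangle-free graph of chromatic number $\chi$. With that conjecture in mind, Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang and Patel proved the following.

\begin{theorem}[{\cite[Thm.~2]{ACC21}}]\label{thm:old}
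If $r\ge3$, then under any proper colouring a $K_r$-free graph of chromatic number $\chi$ has a rainbow independent set of size $\lceil\frac12\chi^{1/(r-2)}\rceil$.
\end{theorem}

\noindent
To our knowledge this bound has not been improved since. For $r=3$ it gives half of the $\chi$ vertices that one might hope for. In Section~\ref{sec:bipartite} we show that all $\chi$ vertices can be had with just two independent sets.

\begin{theorem}\label{thm:bipartite}
Every properly coloured triangle-free graph of chromatic number $\chi$ contains a rainbow induced bipartite subgraph on $\chi$ vertices.
\end{theorem}

\noindent
The larger side of this subgraph gives the case $r=3$ of Theorem~\ref{thm:old}. Theorem~\ref{thm:bipartite} is sharp in two senses, for every $\chi\ge2$. An optimal colouring has no rainbow set of size $\chi+1$. Moreover, `bipartite' cannot be replaced by `edgeless', because the Mycielski graph of chromatic number $\chi$ has a proper $\chi$-colouring with no rainbow independent set of size $\chi$, see~\cite[Sec.~3.1]{CPPPR25}.

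Iterating Theorem~\ref{thm:old} gives a rainbow induced subgraph on $\chi$ vertices of chromatic number at most $\log_2\chi+1$. It was asked in~\cite{ACC21} whether the resulting bound on the {\em chromatic discrepancy}~\cite{AKSS15} holds with a constant in place of the logarithm. Corsini, Picasarri-Arrieta, Pierron, Pirot and Robinson~\cite{CPPPR25} answered this by showing that any proper colouring of a triangle-free graph with $\chi+j$ colours admits a rainbow induced subgraph on $\chi+j$ vertices of chromatic number at most $j+2$. That subgraph need not be bipartite unless $j=0$. Their statement follows from Theorem~\ref{thm:bipartite} on adding one vertex of each unused colour.

We derive Theorem~\ref{thm:bipartite} from Haxell's method for independent transversals~\cite{Hax95,Hax01}. The same method trades the size of the rainbow subgraph against the size of its components.

\begin{theorem}\label{thm:clustered}
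For each $b\ge1$, every properly coloured triangle-free graph of chromatic number $\chi$ contains a rainbow induced subgraph on $\lceil\frac{b}{b+1}\chi\rceil$ vertices whose components have at most $b$ vertices each.
\end{theorem}

\noindent
The case $b=1$ is again the triangle-free case of Theorem~\ref{thm:old}. The case $b=3$ gives a rainbow induced forest of paths on $\lceil\frac34\chi\rceil$ vertices.

\medskip

In Section~\ref{sec:large} we turn to independent sets themselves and improve Theorem~\ref{thm:old} for every $r$.

\begin{theorem}\label{thm:independent}
Let $r\ge3$, and let $k$ be the largest size of a rainbow independent set in a properly coloured $K_r$-free graph of chromatic number $\chi$.
\begin{itemize}
\item We have $\chi<\binom{k+r-2}{r-2}+\binom{k+r-3}{r-2}$. In particular $k\ge\lfloor\sqrt\chi\rfloor$ if $r=4$, and in general
\[
k>\left(\tfrac12(r-2)!\,\chi\right)^{1/(r-2)}-\tfrac12(r-1).
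\]
\item If $r=3$ and $\chi\ge4$, then $k\ge\lceil\frac12\chi\rceil+1$.
\end{itemize}
\end{theorem}

\noindent
The first part is an Erd\H{o}s--Szekeres recurrence~\cite{ErSz35}. As $\chi\to\infty$ it improves Theorem~\ref{thm:old} by a factor $2$ for $r=4$, and by a factor about $2r/e$ for large $r$. The second part is sharp for $\chi\in\{4,5\}$, by the Mycielski graphs.

How much more can be true for $r\ge4$? The exponent $1/(r-2)$ is optimal, since Brada\v{c}'s lower bound on off-diagonal Ramsey numbers~\cite{Bra26} yields $K_r$-free graphs with independence number $O(\chi^{1/(r-2)}(\log\chi)^2)$. On the other hand, every $K_r$-free graph has an independent set, not necessarily rainbow, of size $\Omega(\chi^{1/(r-2)}\log\chi)$, see~\cite{AKS80} and~\cite[Thm.~3]{ACC21}. It was suggested in~\cite{ACC21} that for $r\ge4$ Theorem~\ref{thm:old} might be raised by a logarithmic factor so as to match this. For $r=4$ the recent lower bound of Chen~\cite{Che26} gives graphs with independence number $O(\sqrt\chi\log\chi)$, so such a result would have been optimal. In Section~\ref{sec:small} we show that it is false.

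\begin{theorem}\label{thm:construction}
There is some $c>0$ such that for all large $\chi$ there is a properly coloured $K_4$-free graph of chromatic number $\chi$ with no rainbow independent set of size $c\sqrt{\chi\log\chi}$.
\end{theorem}

\noindent
No bound on the independence number alone could prove this. Together, Theorems~\ref{thm:independent} and~\ref{thm:construction} place the answer for $r=4$ between $\lfloor\sqrt\chi\rfloor$ and $O(\sqrt{\chi\log\chi})$.

We have not closed this last gap, nor decided whether the factor $\log\chi$ can be gained for $r\ge5$. For $r=3$ we do not know whether a single rainbow independent set of size $(\frac12+\varepsilon)\chi$ is guaranteed for some fixed $\varepsilon>0$. Theorems~\ref{thm:bipartite} and~\ref{thm:clustered} also suggest the following, for which Theorem~\ref{thm:clustered} gives three quarters of the vertices.

\begin{conjecture}\label{conj:forest}
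Every properly coloured triangle-free graph of chromatic number $\chi$ contains a rainbow induced forest on $\chi$ vertices.
\end{conjecture}

Throughout, graphs are finite, $[m]=\{1,\dots,m\}$, and $\log$ is the natural logarithm.

\section{Large rainbow bipartite subgraphs}\label{sec:bipartite}

Call a vertex set {\em $b$-clustered} if each component of the subgraph it induces has at most $b$ vertices. So $1$-clustered means independent. The next lemma is a deficiency form of Haxell's theorem~\cite{Hax95,Hax01} when $b=1$, and for general $b$ it follows the argument of Haxell, Szab\'o and Tardos~\cite{HST03}. We include the short proof.

\begin{lemma}\label{le:haxell}
Let $b\ge1$ and let $G$ be a graph with a colouring $c$, not necessarily proper. Let $C$ be inclusion-maximal among the colour sets of rainbow $b$-clustered sets. Then there are $B\subseteq C$ and $W\subseteq V(G)$ with $|W|\le(1+\frac1b)|C\setminus B|$ such that every vertex whose colour is not in $B$ has a neighbour in $W$.
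\end{lemma}

\begin{proof}
We use induction on $|C|$. If every vertex has its colour in $C$, take $B=C$ and $W=\emptyset$. Otherwise fix a vertex $x$ with $c(x)\notin C$. For a rainbow $b$-clustered set $S$ with $c(S)=C$, let $Q$ be the union of the components of $G[S]$ that contain a neighbour of $x$. Choose $S$ so that $|Q|$ is smallest. Since $S\cup\{x\}$ is not $b$-clustered, $|Q|\ge b$.

Let $W_0=Q\cup\{x\}$, and obtain $G'$ from $G$ by deleting every vertex that has a neighbour in $W_0$. This deletes $W_0$ too. The set $S\setminus Q$ lies in $G'$ and has colour set $C'=C\setminus c(Q)$.

We claim that $C'$ is maximal in $G'$. If not, then $G'$ has a rainbow $b$-clustered set $S'$ with colour set $C'\cup\{\gamma\}$ for some $\gamma\notin C'$. There is no edge between $S'$ and $W_0$. If $\gamma\notin C$, then $S'\cup Q$ contradicts the maximality of $C$. If $\gamma=c(v)$ with $v\in Q$, then $S'\cup(Q\setminus\{v\})$ is a rainbow $b$-clustered set with colour set $C$. Its components that contain a neighbour of $x$ lie within $Q\setminus\{v\}$, contradicting the choice of $S$.

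By induction we obtain sets $B\subseteq C'$ and $W'$ for $G'$. As $|W_0|\le(1+\frac1b)|Q|$, the sets $B$ and $W=W_0\cup W'$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Let $G$ be the given coloured graph, and let $G_1$ and $G_2$ be disjoint copies of it that carry the same colouring. Take a maximum rainbow independent set in their disjoint union, and let $C$ be its colour set. The corresponding vertices of $G$ form a rainbow set of size $|C|$ that is the union of two independent sets. So it is enough to show that $|C|\ge\chi$.

Apply Lemma~\ref{le:haxell} to the disjoint union with $b=1$. Since $|W|\le2|C\setminus B|$, we may assume that $W_1=W\cap V(G_1)$ has size at most $|C\setminus B|$. Now $G_1$ is covered by the neighbourhoods of the vertices in $W_1$ and the classes of the colours in $B$. All of these sets are independent, so $\chi\le|W_1|+|B|\le|C|$.
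\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clustered}]
Apply Lemma~\ref{le:haxell} to the graph itself. Covering it by neighbourhoods and colour classes as above gives $\chi\le|W|+|B|\le(1+\frac1b)|C|$.
\end{proof}

We remark that for $b=1$ the lemma gives $|W|+2|B|\le2|C|$. Hence the bound $\lceil\frac12\chi\rceil$ of Theorem~\ref{thm:old} for triangle-free graphs remains valid if each colour class is only assumed to induce a bipartite graph. In that setting it is exactly sharp, as one sees by merging the classes of an optimal colouring in pairs.

\section{Large rainbow independent sets}\label{sec:large}

Let $f_r(k)$ be the supremum of the chromatic numbers of properly coloured $K_r$-free graphs with no rainbow independent set of size $k+1$. As in~\cite{ACC21}, deleting the neighbourhood and the colour class of a vertex $v$ lowers the largest size of a rainbow independent set, because $v$ can be added to any such set that remains. Since $N(v)$ is $K_{r-1}$-free, we get for $r\ge3$ and $k\ge1$ that
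\begin{equation}\label{eq:recurrence}
f_r(k)\le f_r(k-1)+f_{r-1}(k)+1.
\end{equation}
For $r=3$ we can save two colours by examining the case $k=2$. We say that a vertex is {\em complete} to a set if it is adjacent to all of its members.

\begin{lemma}\label{le:two}
A properly coloured triangle-free graph with no rainbow independent set of size $3$ has a proper colouring from $\{1,2,3\}$ under which every independent set misses a colour.
\end{lemma}

\begin{proof}
Among the proper colourings with no rainbow independent set of size $3$, take one with fewest colours, say with classes $V_1,\dots,V_m$. We may assume that $m\ge4$. Any two classes are joined by an edge, since otherwise we could merge them. In particular, no vertex is complete to two classes.

Let $v$ be a vertex. Any two non-neighbours of $v$ whose colours differ from each other and from that of $v$ are adjacent. As there is no triangle, $v$ is complete to at least $m-3$ classes. Hence $m=4$, and $v$ is complete to exactly one class $V_{t(v)}$.

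We claim that $t(u)\ne t(v)$ whenever $u$ and $v$ have different colours. Otherwise, say $u\in V_1$, $v\in V_2$ and $t(u)=t(v)=3$. Then $u$ and $v$ are not adjacent, so each vertex of $V_4$ is adjacent to one of them and therefore has no neighbour in $V_3$. This is a contradiction.

The sets $t(V_1),\dots,t(V_4)$ are thus disjoint and nonempty, so each is a singleton. It follows that the classes are paired up, say with all edges present between $V_1$ and $V_2$ and between $V_3$ and $V_4$. Keep the colours on $V_1,V_2,V_3$. No vertex of $V_4$ has neighbours in both $V_1$ and $V_2$, so each can be properly recoloured with $1$ or $2$. An independent set that receives colour $3$ avoids $V_4$, and so it misses colour $1$ or colour $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
We have $f_2(k)=1$ for $k\ge1$ and $f_r(0)=0$. By~\eqref{eq:recurrence}, Pascal's rule and induction,
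\[
f_r(k)+1\le\binom{k+r-2}{r-2}+\binom{k+r-3}{r-2}.
\]
The right-hand side equals $(k+1)^2$ when $r=4$. In general it is at most $2(k+\frac12(r-1))^{r-2}/(r-2)!$, by the inequality of arithmetic and geometric means. This proves the first part.

Now let $r=3$ and $\chi\ge4$, so that $k\ge3$ by Lemma~\ref{le:two}. Delete the neighbourhood and the colour class of a vertex $k-2$ times in succession, or until nothing is left. This removes at most $2k-4$ independent sets and leaves a graph $H$ to which Lemma~\ref{le:two} applies. Colour $H$ as in that lemma, and let $I$ be one of the removed sets. The neighbourhood in $H$ of each vertex of $I$ is independent and so misses a colour. Thus the same three colours extend to $I$. With a new colour for each of the other removed sets, we get $\chi\le3+(2k-5)=2k-2$.
\end{proof}

\section{Small rainbow independent sets}\label{sec:small}

In this section we prove Theorem~\ref{thm:construction}. The colours will be the vertices of a random graph $F$, and there will be two kinds of edges. Those of the first kind form a thinned blow-up of $F$ and keep rainbow independent sets small. Those of the second kind form a graph of large girth and force the chromatic number up. The thinning is what allows the two kinds to coexist without a $K_4$.

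Let $q$ be a large integer and put
\[
m=2q,\qquad \lambda=\log m,\qquad p=\sqrt{\lambda/m},\qquad K=\lceil c_2\sqrt{m\lambda}\,\rceil,
\]
where $c_2\ge20$ is an absolute constant to be fixed later. Note that $pK\ge c_2\lambda$. The following lemma is routine, and we prove it in the appendix.

\begin{lemma}\label{le:base}
For large $m$ there is a $K_4$-free graph $F$ on $[m]$ such that
\begin{enumerate}
\item[(F1)] any two vertices have at most $10\lambda$ common neighbours;
\item[(F2)] any $v\le\lambda^6$ vertices span at most $5v/2$ edges; and
\item[(F3)] any two disjoint sets of size $K$ are joined by at least $pK^2/4$ edges.
\end{enumerate}
\end{lemma}

Write $N(a)$ for the neighbourhood of $a$ in $F$, and let $C_{aa'}=N(a)\cap N(a')$. An {\em up-set} on a set $C$ is a possibly empty family of subsets of $C$ that is closed under taking supersets. A {\em system at $a$} consists of an up-set $\cA^a_{\gamma,a'}$ on $C_{aa'}$ for each $\gamma\in[q]$ and each $a'\ne a$. A set $D\subseteq N(a)$ {\em escapes} the system if there is some $T\subseteq[m]\setminus\{a\}$ with $|T|\le\sqrt{m\lambda}$ such that
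\[
\text{for every $\gamma\in[q]$ there is some $a'\in T$ with $D\cap C_{aa'}\notin\cA^a_{\gamma,a'}$.}
\]
The next lemma is the source of the large chromatic number. Its proof uses only (F1) and (F2), so $c_1$ does not depend on $c_2$.

\begin{lemma}\label{le:escape}
There is an absolute constant $c_1>0$ such that the following holds for large $m$. Suppose that a system is given at every $a\in[m]$, and that $|P\cap P'|\ge2$ whenever $P\in\cA^a_{\gamma,a'}$ and $P'\in\cA^{a'}_{\gamma,a}$. Then for some $a$, a uniformly random subset of $N(a)$ escapes the system at $a$ with probability at least $m^{-c_1}$.
\end{lemma}

\begin{proof}
Call an up-set $\cA$ on $C$ {\em thin} if $\Prob(P\cup S\in\cA)\le3/4$ for every $S\subseteq C$ with $|S|\le1$, where $P$ is a uniformly random subset of $C$.

We first show that at least one of $\cA=\cA^a_{\gamma,a'}$ and $\cA'=\cA^{a'}_{\gamma,a}$ is thin. Suppose not, with witnesses $S$ and $S'$. Take a uniformly random $P\subseteq C_{aa'}$ and let $\bar P=C_{aa'}\setminus P$. Each of the events $P\cup S\notin\cA$ and $\bar P\cup S'\notin\cA'$ has probability less than $1/4$. The set $(P\cup S)\cap(\bar P\cup S')$ is contained in $S\cup S'$ and has two elements with probability at most $1/4$. So for some $P$ none of these three events occurs, contrary to the hypothesis.

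Let $O_\gamma(a)$ be the set of those $a'$ for which $\cA^a_{\gamma,a'}$ is thin, and let $d_\gamma(a)=|O_\gamma(a)|$. By the above, for fixed $\gamma$ any $i$ vertices include one with $d_\gamma(a)\ge(i-1)/2$. Hence at most one vertex has $d_\gamma(a)=0$, and every nonincreasing function $h\ge0$ satisfies
\begin{equation}\label{eq:tournament}
\sum_{a\in[m]}h(d_\gamma(a))\le\sum_{i\ge1}h(\lfloor i/2\rfloor)\le2\sum_{j\ge0}h(j).
\end{equation}

\medskip\noindent
{\em One index $\gamma$.} Fix $a$ and $\gamma$, write $O=O_\gamma(a)$, and suppose that $d=|O|\ge1$. Let $D$ be a uniformly random subset of $N(a)$. Say that $a'\in O$ {\em accepts} if $D\cap C_{aa'}\in\cA^a_{\gamma,a'}$, and that it {\em rejects} otherwise. We shall find a decreasing event $E_\gamma$ on which at least $d/16$ vertices reject, such that
\begin{equation}\label{eq:event}
-\log\Prob(E_\gamma)\le f(d),\qquad\text{where }f(j)=8e^{-c_0\sqrt{j/\lambda}}+8e^{-c_0j^{1/8}}
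\end{equation}
and $c_0>0$ is an absolute constant.

Let $Y$ be the set of vertices in $N(a)$ with at least two neighbours in $O$. Put $s=50$ if $d\le\lambda^4$ and $s=10\lambda$ otherwise. We claim that
\[
O'=\{a'\in O:|C_{aa'}\cap Y|\le s\}
\]
has size at least $d/2$. For $d>\lambda^4$ this is (F1). For $d\le\lambda^4$, let $y=|Y\setminus O|$ and let $z\ge2y$ be the number of edges between $Y\setminus O$ and $O$. By (F1), $y\le10\lambda d$. So (F2) applies to $\{a\}\cup O\cup Y$ and gives $z+y\le\frac52(1+d+y)$. Thus $z\le5d+\frac34z$, that is, $z\le20d$. As $O$ spans at most $5d/2$ edges, $\sum_{a'\in O}|C_{aa'}\cap Y|\le25d$, and the claim follows.

Let $Z$ be the proportion of $O'$ that accepts, and let $E_\gamma$ be the event that $Z\le7/8$. This event is decreasing in $D$, and on it at least $d/16$ vertices reject. Thinness gives $\Exp Z\le3/4$, so $\Prob(Z>7/8)\le6/7$.

For a better bound let $t=\lfloor\sqrt{d/(240s^2\lambda)}\rfloor$. Then $\Exp Z^t$ is the probability that independent uniformly random vertices $a_1,\dots,a_t\in O'$ all accept. Reveal the $a_i$ in turn, each together with $D\cap C_{aa_i}$. At step $i$ put $U=\bigcup_{j<i}C_{aa_j}$, so that $|U\cap Y|\le st$. If $a'\in O'$ satisfies $|C_{aa'}\cap U|\ge2$, then either $a'$ was chosen earlier or it is a common neighbour of two vertices in $U\cap Y$. By (F1) there are at most
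\[
t+10\lambda\binom{st}{2}\le6s^2t^2\lambda\le\frac{d}{40}\le\frac{|O'|}{20}
\]
such vertices. If $a_i$ is not one of them, then by thinness it accepts with conditional probability at most $3/4$. Therefore $\Exp Z^t\le(4/5)^t$, and Markov's inequality gives $\Prob(Z>7/8)\le(32/35)^t$.

Since $-\log(1-x)\le7x$ for $0\le x\le6/7$, we obtain $-\log\Prob(E_\gamma)\le7(32/35)^t$. If $d\le\lambda^4$, then $t\ge\sqrt{d/\lambda}/800-1$. Otherwise $t\ge\sqrt{d/\lambda^3}/800-1\ge d^{1/8}/800-1$. This proves~\eqref{eq:event} with $c_0=\log(35/32)/800$.

\medskip\noindent
{\em All indices together.} Let $g(j)=\exp(-j/(16\sqrt m))$ and $h=f/\lambda+g/\sqrt m$. We have $\sum_jf(j)=O(\lambda)$ and $\sum_jg(j)=O(\sqrt m)$, so $2\sum_jh(j)\le c_1$ for an absolute constant $c_1$. By~\eqref{eq:tournament}, $\sum_a\sum_\gamma h(d_\gamma(a))\le c_1q$. At least $m-q=q$ vertices $a$ have $d_\gamma(a)\ge1$ for all $\gamma$. One of these therefore satisfies
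\[
\sum_\gamma f(d_\gamma(a))\le c_1\lambda\qquad\text{and}\qquad\sum_\gamma g(d_\gamma(a))\le c_1\sqrt m.
\]
Fix this $a$. Decreasing events in a product space are positively correlated, by Harris's inequality~\cite{Har60}. So by~\eqref{eq:event} all the events $E_\gamma$ hold with probability at least $e^{-c_1\lambda}=m^{-c_1}$.

Suppose that they all hold for $D$. For each $\gamma$ the set $M_\gamma$ of rejecting vertices has size at least $d_\gamma(a)/16>0$. Form $T$ by taking each vertex other than $a$ independently with probability $1/\sqrt m$, and then adding one vertex from each $M_\gamma$ that was missed. The expected size of $T$ is at most $\sqrt m+\sum_\gamma g(d_\gamma(a))\le(c_1+1)\sqrt m\le\sqrt{m\lambda}$. Thus $D$ escapes.
\end{proof}

We now fix $c_2=30(c_1+12)$ and $n=\lceil m^{c_1+10}\rceil$. The next step replaces all subsets of $N(a)$ by a list of polynomial length. The list is long enough for Lemma~\ref{le:escape} to remain usable, but too short for a rainbow set to avoid the edges of $F$.

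\begin{lemma}\label{le:lists}
For large $m$ there are sets $D_{a,i}\subseteq N(a)$, for $a\in[m]$ and $i\in[n]$, with the following properties.
\begin{enumerate}
\item[(D1)] If a uniformly random subset of $N(a)$ escapes a system at $a$ with probability at least $m^{-c_1}$, then some $D_{a,i}$ escapes it.
\item[(D2)] For any disjoint $A,B\subseteq[m]$ of size $K$ and any map $i\colon A\cup B\to[n]$, there are $a\in A$ and $b\in B$ with $b\in D_{a,i(a)}$ and $a\in D_{b,i(b)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all the sets independently and uniformly. By (F1) each $C_{aa'}$ has at most $2^{10\lambda}\le m^7$ subsets, so there are at most $2^{m^9}$ systems at each vertex. Hence (D1) fails with probability at most $m2^{m^9}e^{-m^{10}}=o(1)$.

For fixed $A$, $B$ and $i$, each edge of $F$ between $A$ and $B$ gives a suitable pair independently with probability $1/4$. By (F3), property (D2) fails with probability at most
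\[
(mn)^{2K}(3/4)^{pK^2/4}\le\exp\bigl(2(c_1+12)\lambda K-c_2\lambda K/14\bigr)=o(1).\qedhere
\]
\end{proof}

Let $\Gamma$ be the graph whose vertices are the triples $x=(a,i,T)$ with $a\in[m]$, $i\in[n]$, $T\subseteq[m]\setminus\{a\}$ and $|T|\le K$. We write $c(x)=a$, $D(x)=D_{a,i}$ and $T(x)=T$. Two vertices $x$ and $x'$ are adjacent if
\begin{equation}\label{eq:gamma}
c(x')\in T(x),\qquad c(x)\in T(x')\qquad\text{and}\qquad|D(x)\cap D(x')|\le1.
\end{equation}
The first two conditions are modelled on the graphs used by Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath, R\"odl and Seress~\cite{EFHKRS86} to study local colourings. A rule similar to the third appears in Chen's $K_4$-free graphs~\cite{Che26}.

\begin{lemma}\label{le:gamma}
The chromatic number of $\Gamma$ exceeds $q$.
\end{lemma}

\begin{proof}
Suppose that $\phi\colon V(\Gamma)\to[q]$ is a proper colouring. Let $\cA^a_{\gamma,a'}$ be the up-set generated by the sets $D(x)\cap C_{aa'}$, taken over all $x$ with $c(x)=a$, $a'\in T(x)$ and $\phi(x)=\gamma$. Suppose that $x$ contributes to $\cA^a_{\gamma,a'}$ and $x'$ contributes to $\cA^{a'}_{\gamma,a}$. Then $x$ and $x'$ are not adjacent, so $D(x)\cap D(x')$ is a subset of $C_{aa'}$ with at least two elements. Hence Lemma~\ref{le:escape} applies.

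By (D1), some $D_{a,i}$ escapes the system at $a$, say by means of the set $T$. Let $\gamma=\phi(a,i,T)$. By definition $D_{a,i}\cap C_{aa'}\in\cA^a_{\gamma,a'}$ for every $a'\in T$, a contradiction.
\end{proof}

Finally, we need a standard consequence of the sparse incomparability lemma~\cite{NeRo89,NeZh04}: for every graph $\Gamma$ and every $g$ there is a graph of girth greater than $g$ that has a homomorphism to $\Gamma$ and the same chromatic number as $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Put $q=\chi$, and let $L$ be such a graph for our $\Gamma$ and $g=12K$. Each vertex $x$ of $L$ inherits $c(x)$, $D(x)$ and $T(x)$ from its image in $\Gamma$, so~\eqref{eq:gamma} holds on every edge of $L$. Call $x$ and $y$ {\em linked} if $c(y)\in D(x)$ and $c(x)\in D(y)$. In this case $c(x)c(y)$ is an edge of $F$.

Obtain $G$ from $L$ by joining all linked pairs that have no common neighbour in $L$. Then $c$ is a proper colouring of $G$, and $\chi(G)>q$ by Lemma~\ref{le:gamma}.

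We first check that $G$ is $K_4$-free. A copy of $K_4$ with no edge of $L$ would be mapped by $c$ to a copy in $F$. So suppose that a copy has vertices $x,x',y,y'$ with $xx'\in E(L)$. If $xy\in E(L)$, then $x'$ and $y$ have a common neighbour in the triangle-free graph $L$, and so they are not adjacent in $G$. Thus $xy\notin E(L)$, and $x$ is linked to $y$. By symmetry, both $x$ and $x'$ are linked to both $y$ and $y'$. Then $D(x)\cap D(x')$ contains the two distinct colours $c(y)$ and $c(y')$, contradicting~\eqref{eq:gamma}.

Next suppose that $J$ is a rainbow independent set of size $6K$ in $G$. Let $L_J$ consist of $J$ together with all edges of $L$ that meet $J$. This graph is bipartite with $J$ as one side, so it has no cycle longer than $12K$ and is therefore a forest. Hence it has a vertex $w$ such that each component of $L_J-w$ contains at most $3K$ vertices of $J$.

If $w\in J$, let $S=\{w\}$. Otherwise let $S$ be the set of neighbours of $w$ in $L_J$; these have distinct colours, all in $T(w)$. In both cases $|S|\le K$. Two linked vertices of $J\setminus S$ are nonadjacent in $G$, so they have a common neighbour in $L$. This neighbour is not $w$, and so the two vertices lie in the same component of $L_J-w$.

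Now collect components of $L_J-w$ one at a time until they contain at least $K$ vertices of $J\setminus S$. They then contain fewer than $4K$ such vertices, and more than $K$ remain outside. We obtain two disjoint subsets of $J$ of size $K$ with no linked pair between them, contradicting (D2).

So $G$ has no rainbow independent set of size $6K=O(\sqrt{\chi\log\chi})$. Any induced subgraph of $G$ with chromatic number exactly $\chi$ is as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS80}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
A note on Ramsey numbers.
{\em J. Combin. Theory Ser. A}, 29:354--360, 1980.

\bibitem{ACC21}
N.~R. Aravind, S.~Cambie, W.~Cames van Batenburg, R.~de Joannis de Verclos, R.~J. Kang, and V.~Patel.
Structure and colour in triangle-free graphs.
{\em Electron. J. Combin.}, 28(2):P2.47, 2021. arXiv:1912.13328.

\bibitem{AGM26}
N.~R. Aravind, S.~Gupta, and R.~Mathew.
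Towards a conjecture on long induced rainbow paths in triangle-free graphs.
arXiv:2601.00602, 2026.

\bibitem{AKSS15}
N.~R. Aravind, S.~Kalyanasundaram, R.~B. Sandeep, and N.~Sivadasan.
The chromatic discrepancy of graphs.
{\em Discrete Appl. Math.}, 184:40--49, 2015.

\bibitem{BBCF19}
J.~Babu, M.~Basavaraju, L.~S. Chandran, and M.~C. Francis.
On induced colourful paths in triangle-free graphs.
{\em Discrete Appl. Math.}, 255:109--116, 2019.

\bibitem{Bra26}
D.~Brada\v{c}.
Off-diagonal Ramsey numbers.
arXiv:2605.28793, 2026.

\bibitem{Che26}
K.~Chen.
Improved bounds for off-diagonal Ramsey numbers.
arXiv:2612.25670, 2026.

\bibitem{CPPPR25}
T.~Corsini, L.~Picasarri-Arrieta, T.~Pierron, F.~Pirot, and E.~Robinson.
Chromatic discrepancy of locally $s$-colourable graphs.
arXiv:2508.02985, 2025.

\bibitem{EFHKRS86}
P.~Erd\H{o}s, Z.~F\"uredi, A.~Hajnal, P.~Komj\'ath, V.~R\"odl, and \'A.~Seress.
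Coloring graphs with locally few colors.
{\em Discrete Math.}, 59:21--34, 1986.

\bibitem{ErSz35}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
{\em Compositio Math.}, 2:463--470, 1935.

\bibitem{Har60}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
{\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{Hax95}
P.~E. Haxell.
A condition for matchability in hypergraphs.
{\em Graphs Combin.}, 11:245--248, 1995.

\bibitem{Hax01}
P.~E. Haxell.
A note on vertex list colouring.
{\em Combin. Probab. Comput.}, 10:345--347, 2001.

\bibitem{HST03}
P.~Haxell, T.~Szab\'o, and G.~Tardos.
Bounded size components---partitions and transversals.
{\em J. Combin. Theory Ser. B}, 88:281--297, 2003.

\bibitem{Kri95}
M.~Krivelevich.
Bounding Ramsey numbers through large deviation inequalities.
{\em Random Structures Algorithms}, 7:145--155, 1995.

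\bibitem{NeRo89}
J.~Ne\v{s}et\v{r}il and V.~R\"odl.
Chromatically optimal rigid graphs.
{\em J. Combin. Theory Ser. B}, 46:133--141, 1989.

\bibitem{NeZh04}
J.~Ne\v{s}et\v{r}il and X.~Zhu.
On sparse graphs with given colorings and homomorphisms.
{\em J. Combin. Theory Ser. B}, 90:161--172, 2004.

\bibitem{ScSe17}
A.~Scott and P.~Seymour.
Induced subgraphs of graphs with large chromatic number. IX. Rainbow paths.
{\em Electron. J. Combin.}, 24(2):P2.53, 2017.

\end{thebibliography}

\appendix

\section{The base graph}

\begin{proof}[Proof of Lemma~\ref{le:base}]
We use the deletion method of Krivelevich~\cite{Kri95}. In the random graph $G_{m,p}$ take a maximal family of edge-disjoint copies of $K_4$, and delete their edges to obtain a $K_4$-free graph $F$.

It is enough to verify (F1) and (F2) in $G_{m,p}$. Since $mp^2=\lambda$, two given vertices have more than $10\lambda$ common neighbours with probability at most $(e/10)^{10\lambda}<m^{-13}$. For $v\le\lambda^6$ and large $m$ we have $v^2p\le m^{-0.45}$, so some $v$ vertices span more than $5v/2$ edges with probability at most $m^v(v^2p)^{5v/2}\le m^{-v/8}$. By the union bound, (F1) and (F2) hold with probability $1-o(1)$.

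For (F3), fix disjoint sets $A$ and $B$ of size $K$. By the Chernoff bound, $G_{m,p}$ has fewer than $pK^2/2$ edges between them with probability at most $e^{-pK^2/8}$. The expected number $\mu$ of copies of $K_4$ with an edge between $A$ and $B$ is at most $K^2m^2p^6=o(pK^2)$. With $t=\lceil pK^2/24\rceil$, the probability that there are $t$ edge-disjoint such copies is at most $\mu^t/t!\le(e\mu/t)^t\le e^{-pK^2/8}$. If neither of these events occurs, then at most $6(t-1)<pK^2/4$ edges between $A$ and $B$ are deleted, and at least $pK^2/4$ remain. As $pK\ge20\lambda$, property (F3) fails with probability at most $2m^{2K}e^{-pK^2/8}=o(1)$.
\end{proof}

\end{document}
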